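\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\X}{{\cal X}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bmm}{{\bf m}}
\newcommand{\br}{{\bf r}}
\begin{document}

\title{The chiral anomalous Hall effect for spins with arbitrary dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The chiral Hall term is calculated for local spins with arbitrary interactions and arbitrary quantum dynamics, at leading order in the exchange coupling and for scattering loops shorter than the mean free path. The scalar chirality of the frozen-spin theory is replaced by a closed expression in the spin density matrix, valid at zero and at finite frequency. Two inequalities show that the dc signal measures the instantaneous chirality when the spin fluctuations are slow compared with $k_BT/\hbar$, and the chirality of the ordered moments when they are fast. The electron scattering rate does not enter, contrary to the coherence condition proposed for re-entrant {\bf Au}Fe alloys. Explicit temperature laws follow for relaxing and for precessing spins. In the second case the motion enhances the signal, which has a high temperature tail proportional to $M/T$.
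\end{abstract}

\maketitle

\section{Introduction}

Since the work of Karplus and Luttinger \cite{karplus} the anomalous Hall effect (AHE) of a resistive ferromagnet has normally been taken to scale with the magnetization $M$ times the square of the resistivity $\rho$. Non-coplanar local spins add a chiral term \cite{ye,tatara,kawamura,kohno}, so that
\begin{equation}
\rho_{yx}=R_0B+\lambda M\rho^2+\rho_\chi .
\label{canon}
\end{equation}
Wolff Fabris {\it et al} \cite{fabris} identified a large $\rho_\chi$ in re-entrant {\bf Au}Fe alloys and followed it up to about $150$~K, far above the temperature where the canting freezes. They argued that the term should persist while the spins stay fixed during one coherent scattering loop, and that it requires a spin relaxation rate $\Gamma$ below the electron scattering rate $1/\tau$. They also noted that a quantitative prediction of its temperature dependence was lacking.

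For frozen classical spins the theory is well developed. Tatara and Kawamura \cite{tatara} showed that at weak coupling $\rho_\chi$ is a weighted sum of the chiralities $\chi_{ijk}=\bS_i\cdot(\bS_j\times\bS_k)$. Diffusive corrections \cite{nakazawa} and strongly coupled clusters \cite{cluster} have since been treated. Ishizuka and Nagaosa \cite{ishizuka} described thermal fluctuations by inserting the equal-time average $\langle\chi_{ijk}\rangle$ into an elastic skew scattering rate, and recent calculations of the temperature dependence use this quasi-static prescription \cite{terasawa,li}. It has also been suggested that the equal-time chirality carried by magnons, or by zero-point motion, could produce Hall effects \cite{esaki}.

Fluctuating spins have been treated in other particular settings. These include Kondo's theory of spin-orbit skew scattering \cite{kondo}, chirality fluctuations in a Kondo lattice \cite{onoda}, and the spin Hall effect near a magnetic transition \cite{okamoto}. The closest to the present problem is the calculation by Yamamoto {\it et al} \cite{yamamoto} of a chiral AHE due to dipolar spin waves in a uniform ferromagnet. For phonons, Mangeolle {\it et al} \cite{mangeolle} have expressed skew scattering through general dynamical correlation functions. We know of no corresponding solution for the electronic chiral term.

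Here we obtain $\rho_\chi$ for an arbitrary spin Hamiltonian, with no classical, spin wave or decoupling approximation for the spins. The temperature, the spin frequencies, the measuring frequency and $1/\tau$ may stand in any ratio to one another. We then bound the error of the quasi-static prescription, correct the coherence condition of Ref.~\cite{fabris}, and derive explicit temperature laws.

\section{Description of the model and the AuFe system}

We set $\hbar=k_B=1$. Spins $\bS_j$ of length $S$, at positions ${\bf R}_j$ in a volume $V$, couple to the conduction electrons through
\begin{equation}
H_{sd}=J\sum_j\bS_j\cdot c^\dagger({\bf R}_j)\boldsymbol\sigma\, c({\bf R}_j).
\end{equation}
The spin Hamiltonian $H_S$ is arbitrary. It can contain random exchange, anisotropy, Dzyaloshinskii-Moriya (DM) terms, applied or pinning fields, and further degrees of freedom which act as a bath. Its Hilbert space is finite but of any size, continuous spectra being understood as limits. Its density matrix $P=e^{-H_S/T}/Z$ has eigenstates $a$ and eigenvalues $p_a$. We write $\bmm_j=\langle\bS_j\rangle$ and $\delta\bS_j=\bS_j-\bmm_j$.

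The electrons are those of Ref.~\cite{tatara}. They occupy a spin degenerate parabolic band of mass $m_e$, with density $n_e$ and density of states $N_0$ per spin. Non-magnetic scattering enters through the lifetime in the Matsubara propagator
\begin{equation}
G({\bf k},\omega)=\left[i\omega-k^2/2m_e+E_F+(i/2\tau)\,{\rm sgn}\,\omega\right]^{-1}.
\end{equation}
Spin-orbit coupling acts only in $H_S$, and the orbital effect of the field is omitted. The model therefore contains only the last term of Eq.~(\ref{canon}).

We work at order $J^3$, the first order at which a Hall term appears. We also assume small loops. This means that the triangles of spins which survive the average over positions have sides of order $L\gtrsim1/k_F$, with
\begin{equation}
1/\tau,\quad T,\quad |\Omega|,\quad \omega_s\ \ll\ v_F/L .
\label{small}
\end{equation}
Here $\Omega$ is the measuring frequency and $\omega_s$ is the width of the local spin spectrum. We keep the leading order in these four ratios. Corrections are small on the scale of the signal that fully non-coplanar frozen spins would give.

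For {\bf Au}Fe, a typical resistivity of $80\,\mu\Omega$cm \cite{fabris} and the free electron parameters of gold give a mean free path of about $1$~nm and $1/\tau\approx10^4$~K. For nearest neighbor loops $L=0.29$~nm and $v_F/L\approx4\times10^4$~K. The conditions on $T$ and $\omega_s$ are thus very well satisfied, and that on $\tau$ only moderately. Since magnetic energies are at most some hundreds of kelvin, $\Gamma\tau\ll1$ holds on both sides of $150$~K.

\section{Hall calculation and analysis}

Put $\br_{ij}={\bf R}_i-{\bf R}_j$ and $I(r)=\sin(k_Fr)/k_Fr$. We will show that
\begin{equation}
\rho_\chi(\Omega)=\frac{8\pi^2(N_0J)^3}{n_e^2e^2V}\sum_{i<j<k}w_{ijk}\,\X_{ijk}(\Omega),
\qquad
w_{ijk}=\sum_{\rm cyc}\left[\nabla I(\br_{ij})\times\nabla I(\br_{jk})\right]_zI(r_{ki}),
\label{main}
\end{equation}
where at zero frequency
\begin{equation}
\X_{ijk}=2\,{\rm Re}\int_0^\infty du\;\epsilon_{\alpha\beta\gamma}
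\Tr\left[Q S_i^\alpha\,Q S_j^\beta\,Q S_k^\gamma\right],
\qquad Q=\frac{P}{P+u}.
\label{dc}
\end{equation}
We call $\X$ the transport chirality. Its value at finite frequency is given by Eqs.~(\ref{lehmann}), (\ref{psi}) and (\ref{Wn}) below. If the spins commute with $P$, the identity $2\int Q^3du=P$ gives $\X=\langle\chi\rangle$. Equation~(\ref{main}) is then the formula of Ref.~\cite{tatara}, with each triangle counted once.

We start from the Kubo formula at an external Matsubara frequency $\nu=2\pi nT>0$. Define $\Delta G(r,\omega)=G(r,\omega)-G(r,\omega+\nu)$. Let $\Theta=1$ in the window $-\nu<\omega<0$, which contains $n$ fermion frequencies, and $\Theta=0$ outside it. An electron line carrying a current vertex is exactly
\begin{equation}
\boldsymbol\Lambda(\br,\omega)=\int\frac{d^3k}{(2\pi)^3}\,e^{i{\bf k}\cdot\br}\,\frac{\bf k}{m_e}\,
G({\bf k},\omega+\nu)G({\bf k},\omega)
=-\frac{\nabla\Delta G(r,\omega)}{m_e(\nu+\Theta/\tau)} .
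\label{line}
\end{equation}

Diagrams with both current vertices on one line are symmetric in $x$ and $y$. So are the remaining diagrams of order $J^2$, because $\boldsymbol\Lambda$ is parallel to $\br$. A loop with one exchange vertex has zero spin trace, so diagrams with two electron loops start at order $J^4$.

There remains a single loop through three spins, with the currents on different lines. Its spin trace is $2i\epsilon_{\alpha\beta\gamma}$. The third line is $G(\omega_3)$ for one ordering of the currents and $G(\omega_3+\nu)$ for the other. Hence $\sigma_H=(\sigma_{xy}-\sigma_{yx})/2$ is
\begin{equation}
\sigma_H=\frac{ie^2J^3T}{\nu V}\sum_{ijk}\ \sum_{\omega_1\omega_2\omega_3}C_{ijk}\,
\left[\boldsymbol\Lambda(\br_{ij},\omega_1)\times\boldsymbol\Lambda(\br_{jk},\omega_2)\right]_z\Delta G(r_{ki},\omega_3),
\label{kubo}
\end{equation}
where, with imaginary times $t$ and $t_{12}=t_1-t_2$,
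\begin{equation}
C_{ijk}=T^3\int_0^{1/T}\!d^3t\;e^{i(\omega_1t_{21}+\omega_2t_{32}+\omega_3t_{13})}\,
\epsilon_{\alpha\beta\gamma}\langle{\cal T}S_i^\alpha(t_1)S_j^\beta(t_2)S_k^\gamma(t_3)\rangle .
\end{equation}

We now use Eq.~(\ref{small}). Near the Fermi level
\[
G(r,\omega)=-\frac{m_e}{2\pi r}\exp\left[ik_Fr\,{\rm sgn}\,\omega-(|\omega|+1/2\tau)\,r/v_F\right].
\]
Inside the window this gives $\Delta G=2\pi iN_0I(r)$. Outside it the two propagators nearly cancel, and $\Delta G$ is smaller by $\nu L/v_F$. By Eq.~(\ref{line}), each line outside the window costs a factor of order $\eta=(\nu+1/\tau)L/v_F$ or less. The frequency differences are limited by the decay of $C_{ijk}$. If all three lines are outside the window their common frequency can run up to $v_F/L$, and this Fermi sea part is of relative order $\eta^2$.

At leading order all three frequencies therefore lie in the window, and the spins enter only through
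\begin{equation}
\X_{ijk}=\frac1n\sum_{\omega_1,\omega_2,\omega_3\in{\rm window}}C_{ijk}.
\label{window}
\end{equation}
The summed phase factor is the product of $\sin(n\pi Tt)/\sin(\pi Tt)$ over $t=t_{12},t_{23},t_{31}$. It is symmetric in the three times, so $\X_{ijk}$ is totally antisymmetric in its sites. The six orderings of a triangle in Eq.~(\ref{kubo}) thus combine into $2w_{ijk}\X_{ijk}$. Dividing $\sigma_H$ by the square of the Drude conductivity $n_ee^2/[m_e(\nu+1/\tau)]$ gives Eq.~(\ref{main}). The lifetime has cancelled.

It remains to continue Eq.~(\ref{window}) from integer $n$ to $n=-i\Omega/2\pi T$, which can be done exactly. Write
\[
M_{abc}=\epsilon_{\alpha\beta\gamma}(S_i^\alpha)_{ab}(S_j^\beta)_{bc}(S_k^\gamma)_{ca},
\]
and label the window frequencies as $-(2l+1)\pi T$ with $l=0,\dots,n-1$. By periodicity we may set $t_3=0$. For $t_1>t_2$ introduce $\zeta_a=1-Tt_1$, $\zeta_b=Tt_{12}$ and $\zeta_c=Tt_2$, which range over a simplex. The integrand is $M_{abc}\exp(\sum_s\zeta_sz_s)$, with $z_s=\ln p_s+2\pi il_s$. The integral of the exponential over the simplex is the divided difference $\sum_{\rm cyc}e^{z_a}/[(z_a-z_b)(z_a-z_c)]$. The region $t_2>t_1$ gives the same summed weight multiplying $M_{abc}^*$. With $y_{ab}=\ln(p_a/p_b)$ we find
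\begin{equation}
\X_{ijk}=\sum_{abc}W_n(p_a,p_b,p_c)\,{\rm Re}\,M_{abc},\qquad
W_n=\frac2n\sum_{\rm cyc}p_a\sum_{l=0}^{n-1}\psi(y_{ab})\psi(y_{ac}),
\label{lehmann}
\end{equation}
where $\psi(y)=\sum_{l'=0}^{n-1}[y+2\pi i(l-l')]^{-1}$. Setting $\mu=l+\frac12$ and using the recurrence and reflection formulas for the digamma function $\Psi$, we have
\begin{equation}
\psi(y)=\frac12\coth\frac y2+\frac1{2\pi i}\left[\Psi\Big(\frac12+\mu-\frac{iy}{2\pi}\Big)
-\Psi\Big(\frac12+n-\mu+\frac{iy}{2\pi}\Big)\right].
\label{psi}
\end{equation}

This function is analytic in the strip $0\le{\rm Re}\,\mu\le n$. For any $F$ which is analytic and of polynomial growth in that strip,
\begin{equation}
\frac1n\sum_{l=0}^{n-1}F(l+\tfrac12)=\int_0^1d\theta\int_{-\infty}^\infty\frac{d\xi}{4\cosh^2(\xi/2)}\,
F\Big(n\theta+\frac{i\xi}{2\pi}\Big).
\end{equation}
To see this, multiply a primitive of $F$ by $\pi^2/\cos^2\pi\mu$ and integrate around the strip. The double poles give the sum and the two edges give the integral. Therefore
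\begin{equation}
W_n=2\sum_{\rm cyc}p_a\int_0^1d\theta\int_{-\infty}^\infty\frac{d\xi}{4\cosh^2(\xi/2)}\,
\psi(y_{ab})\psi(y_{ac})\Big|_{\mu=n\theta+i\xi/2\pi}.
\label{Wn}
\end{equation}
For fixed $y\ne0$, and uniformly in ${\rm Re}\,n\ge0$, $|\psi|$ is at most a constant plus $|\ln[\theta/(1-\theta)]|+\ln(1+|\xi|)$. Thus Eq.~(\ref{Wn}) is bounded and analytic in the right half plane, and by Carlson's theorem it is the required continuation. Equal probabilities are reached as limits. The apparent poles there cancel for every integer $n$, and so by the same theorem for all $n$.

At $n=0$ the bracket in Eq.~(\ref{psi}) equals $i\pi\tanh[(\xi-y)/2]$. The substitution $u=p_ae^{-\xi}$ gives
\[
\psi(y_{ab})=\frac{p_b(p_a+u)}{(p_a-p_b)(p_b+u)},\qquad
\frac{|d\xi|}{4\cosh^2(\xi/2)}=\frac{p_a\,du}{(p_a+u)^2}.
\]
With $q_a=p_a/(p_a+u)$ it follows that
\begin{equation}
W_0=2\int_0^\infty du\,q_aq_bq_c\sum_{\rm cyc}\frac{p_a(p_a+u)}{(p_a-p_b)(p_a-p_c)}
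=2\int_0^\infty du\,q_aq_bq_c ,
\label{W0}
\end{equation}
because the second divided difference of a monic quadratic is one. This establishes Eq.~(\ref{dc}).

The weight has a simple meaning in the clean limit. A skew scattering event connects three states of the same total energy $E$, in which the spin system has energies $E_a$, $E_b$, $E_c$ and the electron takes up the remainder. For $u=e^{-E/T}/Z$, the number $q_a$ is the probability that the electron level $E-E_a$ is empty. The statistical weight of the event is then $p_a(1-q_a)q_bq_c=uq_aq_bq_c$. Integration over $dE/T$ gives $W_0/2$, and the hole process supplies the other half.

At high frequency the result is different. As $|n|\to\infty$ the bracket in Eq.~(\ref{psi}) tends to $\ln[\theta/(1-\theta)]$, which has mean zero and mean square $\pi^2/3$. Dominated convergence gives
\begin{equation}
W_\infty=\sum_{\rm cyc}p_a\left[\frac12\,\frac{(p_a+p_b)(p_a+p_c)}{(p_a-p_b)(p_a-p_c)}-\frac16\right]
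=\frac{p_a+p_b+p_c}3 .
\label{Winf}
\end{equation}
Spins on different sites commute, so summing $M_{abc}$ against any one of $p_a$, $p_b$ or $p_c$ gives $\langle\chi_{ijk}\rangle$. The equal-time chirality is therefore what an optical Hall measurement sees for $T,\omega_s\ll\Omega\ll v_F/L$. Since $W_n$ is real for real $n$, analyticity also gives the sum rule
\begin{equation}
\X_{ijk}(0)-\langle\chi_{ijk}\rangle=\frac2\pi\int_0^\infty\frac{d\Omega}{\Omega}\,{\rm Im}\,\X_{ijk}(\Omega).
\label{sumrule}
\end{equation}
A similar reduction to equal-time averages is known for the ordinary Hall coefficient at high frequency \cite{shastry}.

We turn now to the coherence condition, taking $\Omega=0$ from here on. For Hermitian operators define the symmetric forms
\begin{equation}
(A,B)=\int_0^\infty du\,\Tr[QAQB],\qquad (A,B,C)=2\,{\rm Re}\int_0^\infty du\,\Tr[QAQBQC].
\end{equation}
Performing the first integral gives
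\begin{equation}
(A,B)=\sum_{ab}p_a\,g(y_{ab})A_{ab}B_{ba},\qquad g(y)=\frac y{e^y-1},
\label{pair}
\end{equation}
which contains the inelastic factor familiar from the spin disorder resistivity \cite{dekker}. Clearly $(A,1)=\langle A\rangle$. Also $(A,B,1)=(A,B)$, because $q_aq_b(q_a+q_b-1)=\partial_u(uq_aq_b)$ integrates to zero.

Let ${\cal S}_j(\omega)$ be the spectrum of $\langle\delta\bS_j(t)\cdot\delta\bS_j(0)\rangle$ in real time, normalized to the total weight $S(S+1)-m_j^2$. We divide this weight into a slow part and a fast part,
\begin{equation}
s_j=\int d\omega\,{\cal S}_j(\omega)\frac{\omega/T}{\sinh(\omega/T)},\qquad
f_j=\int d\omega\,{\cal S}_j(\omega)\left[1-\frac{\omega/T}{\sinh(\omega/T)}\right].
\label{weights}
\end{equation}
Since $p_ag(y_{ab})=\frac12(p_a+p_b)\,y_{ab}/\sinh y_{ab}$, we have $s_j=\sum_\alpha(\delta S_j^\alpha,\delta S_j^\alpha)$. Let $s$ and $f$ be the largest values on the three sites of a triangle. Then, for every $H_S$ and every temperature,
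\begin{eqnarray}
\left|\X_{ijk}-\langle\bS_i\cdot(\bS_j\times\bS_k)\rangle\right|&\le&24\,Sf,\label{fast}\\
\left|\X_{ijk}-\bmm_i\cdot(\bmm_j\times\bmm_k)\right|&\le&6\,Ss.\label{slow}
\end{eqnarray}
These absolute bounds are independent of the system size and so remain valid at phase transitions. Their right hand sides involve only the local two-spin spectrum.

To prove Eq.~(\ref{fast}), note from Eq.~(\ref{Winf}) that $\langle\chi\rangle$ is obtained by replacing $q_aq_bq_c$ in Eq.~(\ref{W0}) with $(q_a^3+q_b^3+q_c^3)/3$. With $d_{ab}=q_a-q_b$ the difference is
\begin{equation}
q_aq_bq_c-\tfrac13(q_a^3+q_b^3+q_c^3)=\tfrac13(q_a+q_b+q_c)(d_{ab}d_{bc}+d_{bc}d_{ca}+d_{ca}d_{ab}).
\end{equation}
Each of the nine products on the right produces a trace of two commutators $[Q,S^\alpha]$, one spin component of norm $S$, and one $Q$ of norm at most one. Such a trace is bounded by $S$ times the Hilbert-Schmidt norms of the two commutators. These norms satisfy
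\[
\sum_\alpha\int du\,\|[Q,S_j^\alpha]\|_2^2=2\sum_\alpha\left[\langle(S_j^\alpha)^2\rangle-(S_j^\alpha,S_j^\alpha)\right]=2f_j .
\]
Apply the Schwarz inequality to the integral over $u$, and the inequality $\sum_{\alpha\ne\beta}a_\alpha b_\beta\le2|{\bf a}||{\bf b}|$ to the sum over components. Each product then contributes at most $4Sf$. The total is at most $2\times\frac13\times9\times4Sf=24Sf$.

To prove Eq.~(\ref{slow}), insert $\bS=\bmm+\delta\bS$ on sites $i$ and $j$ and use $(A,B,1)=(A,B)$. This gives
\begin{equation}
\X_{ijk}-\bmm_i\cdot(\bmm_j\times\bmm_k)=\epsilon_{\alpha\beta\gamma}
\left[(\delta S_i^\alpha,\delta S_j^\beta,S_k^\gamma)+m_i^\alpha(\delta S_j^\beta,\delta S_k^\gamma)
+m_j^\beta(\delta S_i^\alpha,\delta S_k^\gamma)\right].
\label{split}
\end{equation}
Write the triple trace as that of a product of three operators of the form $Q^{1/2}AQ^{1/2}$. Bounding two of them in the Hilbert-Schmidt norm and the third in the operator norm gives $|(A,B,C)|\le2\|C\|\sqrt{(A,A)(B,B)}$. After the sum over components, the first term of Eq.~(\ref{split}) is at most $4Ss$. In each of the other two terms choose an axis along the moment. The Schwarz inequality for the positive form $(A,B)$ then bounds that term by $Ss$, which completes the proof.

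Consider first slow spins. Since $1-y/\sinh y\le y^2/6$, Eq.~(\ref{fast}) implies
\begin{equation}
|\X-\langle\chi\rangle|\le4S^2(S+1)\,(\Gamma/T)^2,\qquad
\Gamma^2=\max_j\frac{\langle\dot\bS_j^{\,2}\rangle}{S(S+1)} .
\end{equation}
This justifies the prescription of Refs.~\cite{ishizuka,terasawa,li} for $\Gamma\ll T$, with an explicit error. It includes the range $1/\tau\ll\Gamma\ll T$, where the spins move many times between two electron collisions. The condition $\Gamma\tau<1$ is therefore not necessary.

Consider next fast spins. Suppose that the local absorption, summed over components, obeys $K''(\omega)\le\gamma\omega$ for $\omega>0$, and that all elastic weight is included in $\bmm_j$. The fluctuation-dissipation theorem gives
\[
s_j=\int\frac{d\omega}{\pi}\,K''(\omega)\,\frac{\omega/T}{4\sinh^2(\omega/2T)}\le\frac{2\pi}3\gamma T^2 .
\]
By Eq.~(\ref{slow}) the fluctuating part of $\X$ is then at most $4\pi S\gamma T^2$. At $T=0$ only the ordered moments contribute. Zero-point chirality, such as that of Ref.~\cite{esaki}, is absent from this dc term and appears in the sum rule (\ref{sumrule}). This does not exclude a contribution to the smaller Fermi sea term.

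The difference can be complete. Take four spins $\frac12$, of which the first three are coupled to the band, with $H_S=U(\sum_j\bS_j)^2-E_0\chi_{123}$ and $U\gg E_0>0$. The ground state is a singlet with $\langle\chi_{123}\rangle=\sqrt3/4$, the largest possible value, and the gap is $\Delta=\sqrt3E_0/2$. All the $\bmm_j$ vanish. For $T\ll\Delta$, Eqs.~(\ref{pair}) and (\ref{slow}) give $\X_{123}=O[(\Delta/T)e^{-\Delta/T}]$. This remains true when every spin frequency is far below $1/\tau$ and $v_F/L$. It is therefore not sufficient for the spins to be static over a loop, or even over a collision time.

The temperature dependence can be made explicit in two cases. The first is that of relaxing transverse components, which Ref.~\cite{fabris} invoked above the canting temperature. Assume that the connected part $(\delta S,\delta S,\delta S)$ is negligible, as for Gaussian fluctuations. Assume also that the symmetrized cross susceptibilities relax at a single rate, $K''(\omega)=K\omega\Gamma/(\omega^2+\Gamma^2)$, with static values $K_{ij}^{\alpha\beta}$. Equations~(\ref{pair}) and (\ref{split}) then give
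\begin{equation}
\X_{ijk}=\bmm_i\cdot(\bmm_j\times\bmm_k)+T\,\Phi\Big(\frac{\Gamma}{2\pi T}\Big)
\sum_{\rm cyc}\epsilon_{\alpha\beta\gamma}K_{ij}^{\alpha\beta}m_k^\gamma ,
\label{debye}
\end{equation}
where
\begin{equation}
\Phi(z)=\frac2\pi\int_0^\infty\frac{z\,dv}{v^2+z^2}\,\frac{\pi^2v^2}{\sinh^2\pi v}=2z^2\Psi'(z)-2z-1 .
\end{equation}
The last step follows from an integration by parts and the derivative of Binet's formula for $\Psi$. The same function occurs in the resistivity due to local spin fluctuations \cite{kaiser}. It tends to one for $\Gamma\ll T$ and to $2\pi T/3\Gamma$ for $\Gamma\gg T$. At fixed $\Gamma$, the suppression by relaxation is thus weakened by heating.

The second case is that of thermally canted spins precessing in a molecular field $h$. We take
\begin{equation}
H_S=-h\sum_jS_j^z+\sum_{i<j}{\bf D}_{ij}\cdot(\bS_i\times\bS_j),\qquad {\bf D}_{ji}=-{\bf D}_{ij},
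\end{equation}
with weak DM couplings of the kind generated by spin-orbit scattering in noble metal alloys \cite{fert}. We work to first order in $D/T$, for any $S$ and any $x=h/T$. The moment $m=SB_S(Sx)$ is given by the Brillouin function.

At this order the bonds contribute separately. Whenever $P$ factorizes between a subsystem containing $C$ and one containing $A$ and $B$, only diagonal elements of $C$ enter. As $W_0$ is homogeneous of degree one, we then have $(A,B,C)=\langle C\rangle(A,B)$, and the pair form factorizes in the same way. A bond which is not a side of the triangle leaves its three spins independent, with at least two parallel moments, and gives nothing. The side $ij$ gives $m\kappa$, where
\[
\kappa=(S_i^x,S_j^y)-(S_i^y,S_j^x)=\tfrac i2\left[(S_i^+,S_j^-)-(S_j^+,S_i^-)\right].
\]

By rotational symmetry about $z$, only $H'=\frac i2D(S_i^+S_j^--S_i^-S_j^+)$ contributes, with $D=D_{ij}^z$. This operator commutes with the Zeeman term. Expanding Eq.~(\ref{pair}) in their common eigenbasis gives
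\[
T\,(S_i^+,S_j^-)=-g(x)\langle H'S_i^+S_j^-\rangle_0+g'(x)\langle S_i^+[H',S_j^-]\rangle_0 .
\]
With $N=1/(e^x-1)$, a free spin has $\langle S^-S^+\rangle_0=2mN$ and $\langle S^+S^-\rangle_0=2m(1+N)$. The two averages above are therefore $-2iDm^2N(1+N)$ and $-2iDm^2(1+N)$. Exchanging $i$ and $j$ reverses their sign, and $gN-g'=N[x\coth(x/2)-1]$. Adding the three sides we obtain
\begin{equation}
\X_{ijk}=-\frac{D_\triangle\,m^3}{2T}\;\frac{x\coth(x/2)-1}{\sinh^2(x/2)},\qquad
D_\triangle=D_{ij}^z+D_{jk}^z+D_{ki}^z .
\label{law}
\end{equation}
Distant third spins, whose positions are uncorrelated with the bond, cancel on average in Eq.~(\ref{kubo}). Indeed the geometric factor changes sign when ${\bf R}_k$ is reflected in a plane containing the bond and the $z$ direction. The small loop assumption is thus consistent for short range couplings and structural correlations.

The equal-time chirality of the same model receives $-(m/T)\langle H'(\bS_i\times\bS_j)_z\rangle_0=-2Dm^3N(1+N)/T$ from each side. Hence
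\begin{equation}
\frac{\X_{ijk}}{\langle\chi_{ijk}\rangle}=x\coth\frac x2-1\ \ge\ 1 .
\label{ratio}
\end{equation}
Precession increases the signal, whatever the value of $h\tau$. The quasi-static prescription is too small by a factor of about three at $h=4T$, and by a factor growing as $h/T$ at lower temperatures.

Equation~(\ref{law}) can be tested with one adjustable amplitude. Since $x$ is fixed by $M/M_{\rm sat}$, the product $T\rho_\chi$ should be a single known function of the magnetization for all fields and temperatures where the model applies. For $Sx\ll1$ it becomes
\begin{equation}
\X_{ijk}=-\tfrac29\,[S(S+1)]^2D_\triangle\,\frac mT,\qquad\mbox{so that}\qquad\rho_\chi\propto\frac MT .
\label{tail}
\end{equation}
There is no temperature at which this term switches off. In Ref.~\cite{fabris} the coefficients $R_0$ and $\lambda$ were fixed by taking $\rho_\chi=0$ at high temperature. A smooth tail such as Eq.~(\ref{tail}) would be partly absorbed into those coefficients. The disappearance of the residual near $150$~K therefore need not mark a loss of coherence. Refitting the high temperature data with an additional $M/T$ term would test this.

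\section{Conclusion}

At leading order in the exchange coupling, and for small loops, the chiral AHE of an arbitrary spin system is given by Eqs.~(\ref{main}) and (\ref{dc}), and at finite frequency by Eq.~(\ref{Wn}). The frozen-spin and quasi-static theories are limiting cases. The rate which separates slow from fast fluctuations is $k_BT/\hbar$, and the inequalities (\ref{fast}) and (\ref{slow}) make this criterion quantitative in terms of the local spectrum probed by neutron scattering. The instantaneous chirality, including its zero-point part, is recovered at high frequency.

The application to {\bf Au}Fe is only semi-quantitative. The Fe exchange coupling is not weak, the mean free path is a few interatomic distances, and we have not fitted the measurements. The laws (\ref{debye}) and (\ref{law}) also rest on the particular spin models stated. The general formula does not depend on those models. It can be evaluated for any spin Hamiltonian, and should be most accurate for clean metals with weakly coupled local moments.

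\begin{thebibliography}{99}
\bibitem{karplus} R. Karplus and J.M. Luttinger, Phys. Rev. {\bf 95}, 1154 (1954).
\bibitem{ye} J. Ye {\it et al}, Phys. Rev. Lett. {\bf 83}, 3737 (1999).
\bibitem{tatara} G. Tatara and H. Kawamura, J. Phys. Soc. Jpn. {\bf 71}, 2613 (2002).
\bibitem{kawamura} H. Kawamura, Phys. Rev. Lett. {\bf 90}, 047202 (2003).
\bibitem{kohno} G. Tatara and H. Kohno, Phys. Rev. B {\bf 67}, 113316 (2003).
\bibitem{fabris} F. Wolff Fabris, P. Pureur, J. Schaf, V.N. Vieira and I.A. Campbell, arXiv:cond-mat/0609124.
\bibitem{nakazawa} K. Nakazawa, M. Bibes and H. Kohno, arXiv:1711.08366; K. Nakazawa and H. Kohno, arXiv:1808.04543.
\bibitem{cluster} H. Ishizuka and N. Nagaosa, Phys. Rev. B {\bf 103}, 235148 (2021).
\bibitem{ishizuka} H. Ishizuka and N. Nagaosa, Sci. Adv. {\bf 4}, eaap9962 (2018).
\bibitem{terasawa} R. Terasawa, M. Udagawa and H. Ishizuka, arXiv:2502.04886.
\bibitem{li} H.-L. Li, Z.-G. Zhu and G. Su, arXiv:2607.06966.
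\bibitem{esaki} N. Esaki, G. Go and S.K. Kim, arXiv:2604.27632; see also arXiv:2501.07906.
\bibitem{kondo} J. Kondo, Prog. Theor. Phys. {\bf 27}, 772 (1962).
\bibitem{onoda} S. Onoda and N. Nagaosa, Phys. Rev. Lett. {\bf 90}, 196602 (2003).
\bibitem{okamoto} S. Okamoto, T. Egami and N. Nagaosa, arXiv:1905.10929.
\bibitem{yamamoto} K. Yamamoto, K. Sato, E. Saitoh and H. Kohno, arXiv:1509.02284.
\bibitem{mangeolle} L. Mangeolle, L. Balents and L. Savary, Phys. Rev. X {\bf 12}, 041031 (2022).
\bibitem{shastry} B.S. Shastry, B.I. Shraiman and R.R.P. Singh, Phys. Rev. Lett. {\bf 70}, 2004 (1993).
\bibitem{dekker} T. van Peski-Tinbergen and A.J. Dekker, Physica {\bf 29}, 917 (1963).
\bibitem{kaiser} A.B. Kaiser and S. Doniach, Int. J. Magn. {\bf 1}, 11 (1970).
\bibitem{fert} A. Fert and P.M. Levy, Phys. Rev. Lett. {\bf 44}, 1538 (1980).
\end{thebibliography}

\end{document}
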